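\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Hopf type lemmas]{Optimal Hopf type lemmas for subsolutions of integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounds $\sup u-u\ge a\psi$ for subsolutions of $-Au+cu=0$, where $A$ is a L\'evy type operator. Under irreducibility alone we find the largest admissible function $\psi$ and make the constant $a$ explicit. This strengthens the generalized Hopf lemma of Klimsiak and Komorowski.

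For constant coefficients we give an integral test which decides whether the Hopf lemma holds at a boundary point with the same rate as in a half-space. It requires no symmetry, scaling or density of the L\'evy measure. The test is necessary and sufficient up to an absolute dilation constant, which cannot be removed. It yields the exact condition on the boundary for isotropic operators and the sharp Dini type condition for operators of order $\alpha$. We also prove the conjecture of Bogdan, Grzywny and Ryznar on the mean exit time of an isotropic L\'evy process from a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subsetneq\R^d$ be a non-empty open set and let
\begin{equation}\label{A}
\begin{split}
Au(x)={}&\tfrac12{\rm Tr}(\mathbf Q(x)\nabla^2u(x))+b(x)\cdot\nabla u(x)\\
&+\int_{\R^d}\Big(u(x+y)-u(x)-\frac{y\cdot\nabla u(x)}{1+|y|^2}\Big)N(x,dy).
\end{split}
\end{equation}
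Denote by $D_S$ the union of the closure of $D$ and the sets $x+{\rm supp}\,N(x,\cdot)$, $x\in D$. We consider subsolutions $u$ of $(-A+c)u=0$ in $D$ with $\bar u_{D_S}:=\sup_{D_S}u\ge0$, and put $w_u:=\bar u_{D_S}-u$. As in \cite{KK}, a \emph{Hopf lemma} is an estimate
\begin{equation}\label{hopf}
w_u(x)\ge a\,\psi(x),\quad x\in D,
\end{equation}
where $a>0$ may depend on $u$, while the \emph{bottom function} $\psi>0$ does not.

Klimsiak and Komorowski \cite[Theorem 3.2]{KK} proved \eqref{hopf} for non-constant $u$ under two hypotheses. The process generated by $A$ must leave $D$ almost surely, and its resolvent in $D$ must satisfy the minorization condition
\begin{equation}\label{minor}
R^D_{\bar c}f(x)\ge\psi(x)\int_Df\,d\nu_0,\quad x\in D,\ f\ge0,\qquad \bar c:=\sup_Dc,
\end{equation}
with a sufficiently rich measure $\nu_0$. This leaves open how far $\psi$ is from the best bottom function, and how the best one behaves at $\partial D$.

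Theorem \ref{thmA} answers the first question. If the resolvent is irreducible, then
\[
w_u(x)\ge\Psi(x)\int_Dw_u\,d\nu,\quad x\in D,
\]
and every bottom function is bounded by a multiple of $\Psi$. Nothing is assumed about the exit time.

Our main result, Theorem \ref{thmB}, addresses the second question when the coefficients are constant, so that $A$ generates a L\'evy process $X$. Suppose that $D$ contains the paraboloid $\{y:\,y\cdot\n>\phi(|y|)\}$, where $\n$ is a unit vector and $\phi$ is convex, and that $X$ enters the half-space $\{y\cdot\n>0\}$ immediately from the origin. Let
\begin{align}
V_\n(\delta)&:=\exp\Big\{-\int_0^\infty P_0\big(X_t\cdot\n\le-\delta\big)\,e^{-t}\frac{dt}t\Big\},\label{V}\\
I_\lambda(\delta)&:=\int_0^\infty P_{\delta\n}\big(0<X_t\cdot\n<\phi(\lambda|X_t|)\big)\,e^{-t}\frac{dt}t.\label{I}
\end{align}
We prove that $w_u(\delta\n)\ge aV_\n(\delta)$ for small $\delta$ if $I_{1440}(\delta)$ stays bounded as $\delta\to0$. Conversely, in the paraboloid itself the rate $V_\n$ cannot be improved, and the estimate fails if $I_1(\delta)$ is unbounded. The number $1440$ is not optimized, but it cannot be replaced by $1$ (Remark \ref{heat}).

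Throughout, we work under the standing hypotheses of \cite{KK}:
\begin{itemize}
\item[A1)] $\mathbf Q$ and $b$ are bounded and Borel, and $\mathbf Q(x)$ is symmetric and non-negative definite;
\item[A2)] $\sup_x\int(1\wedge|y|^2)\,N(x,dy)<\infty$;
\item[A3)] $c\ge0$ is bounded and Borel;
\item[A4)] a strong Markov solution $(P_x)$ of the martingale problem for $A$ exists, and one such solution is fixed.
\end{itemize}

Explicit Hopf lemmas have been proved for several classes of operators. See \cite{GS} for the fractional Laplacian, \cite{BL} for functions of the Laplacian, \cite{DRSV,Jus} for non-symmetric stable operators and \cite{RW} for kernels comparable to the fractional one. The use of ladder heights to describe boundary decay goes back to Kim, Song and Vondra\v cek \cite{KSV}. They also gave an integral test for minimal thinness in a half-space, for a class of subordinate Brownian motions \cite{KSV2}. The two lines of work closest to ours are the following. We write $\omega(r)=\phi(r)/r$.

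Grube and Ros-Oton \cite{GRO} treat all symmetric operators with symbol comparable to $|\xi|^\alpha$, $0<\alpha<2$. They obtain the bottom function ${\rm dist}(\cdot,D^c)^{\alpha/2}$, as well as boundary regularity, when $\int_0^1\omega(r)^{\alpha/2}dr/r<\infty$. Corollary \ref{order} weakens this condition, for the Hopf lemma, to
\begin{equation}\label{theta}
\int_{0+}\Theta_\alpha(\omega(r))\frac{dr}r<\infty,\qquad
\Theta_\alpha(\omega):=\begin{cases}\omega^\alpha,&\alpha<1,\\ \omega\log(e/\omega),&\alpha=1,\\ \omega,&\alpha>1.\end{cases}
\end{equation}
It also shows that \eqref{theta} cannot be weakened further, and it covers non-symmetric operators. For symmetric stable operators the sufficiency of \eqref{theta} is due to Grube \cite{Gru}.

Bogdan, Grzywny and Ryznar \cite{BGR} found the sharp lower bound on the mean exit time from a ball for isotropic unimodal processes, under a Harnack type condition on the derivative of the renewal function. They conjectured that it holds for all isotropic processes with a constant depending only on $d$. We prove this in Corollary \ref{ball} for all unbounded symbols, which is the setting of their estimate. Corollary \ref{iso} gives a necessary and sufficient condition on $\omega$ for each such operator.

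The proof of Theorem \ref{thmA} is short and relies on the small functions of \cite{Num} and on operators in the style of \cite{Nev}. The proof of Theorem \ref{thmB} uses no barriers. It combines the classical splitting of a path at its minimum (see \cite{Fel}, and \cite{IT} for half-spaces in $\R^d$) with an inequality of Montgomery-Smith \cite{MS} and two inequalities for random walks that we have not found in the literature. One of them says that the Sparre Andersen identity remains true, as an inequality, when the half-line is replaced by an arbitrary set.

Section \ref{s2} collects the notation and classical facts. In Section \ref{s3} we state both theorems and prove the first. The random walk inequalities are in Section \ref{s4}, the proof of Theorem \ref{thmB} is in Section \ref{s5}, and the applications are in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Basic notation}
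We write $f\preceq g$ if $f\le Cg$ for a constant $C$, and $f\sim g$ if $f\preceq g\preceq f$. The symbol $f\succ0$ means that $f>0$ everywhere in $D$. We let $\delta_D(x):={\rm dist}(x,D^c)$ and $y_\n:=y\cdot\n$. By $m$ we denote a non-trivial $\sigma$-finite Borel measure on $D$.

\subsection{Weak subsolutions}
Let $\tau_D$ be the exit time of the canonical process $X$ from $D$. Put $e_c(t):=\exp\{-\int_0^tc(X_r)dr\}$ and
\[
P^{c,D}_tf(x):=\E_x[e_c(t)f(X_t),\,t<\tau_D],\qquad R^{c,D}_q:=\int_0^\infty e^{-qt}P^{c,D}_t\,dt .
\]
We omit $c$ when $c=0$. A bounded Borel function $u$ is a \emph{weak subsolution} if
\[
u(x)\le\E_x[e_c(\tau_D\wedge t)u(X_{\tau_D\wedge t})],\quad x\in D,\ t\ge0.
\]
Classical subsolutions are weak ones, see \cite{KK}. Let $\mathcal U^+_c$ be the set of weak subsolutions with $\bar u_{D_S}\ge0$.

By \cite[Lemma 3.3]{KK} we have $X_{\tau_D}\in D_S$ a.s.\ on $\{\tau_D<\infty\}$; the proof there does not use the finiteness of $\tau_D$. Hence, for $u\in\mathcal U_c^+$, the function $w=w_u\ge0$ satisfies
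\begin{equation}\label{super}
P^{c,D}_tw\le w\quad\text{in }D,\quad t\ge0,
\end{equation}
and therefore
\begin{equation}\label{super2}
w\ge(q-\bar c)R^D_qw,\quad q>\bar c.
\end{equation}
Conversely, if a bounded Borel $w\ge0$ satisfies \eqref{super}, then $u:=-w1_D\in\mathcal U^+_c$ and $w_u=w$ in $D$. The irreducibility condition of \cite{KK} reads:
\begin{itemize}
\item[IR$_m$)] $R^D_11_B\succ0$ for every Borel $B\subset D$ with $m(B)>0$.
\end{itemize}

\subsection{Operators with constant coefficients}\label{const}
Here $X$ is a L\'evy process. We write $P=P_0$ and define the symbol $p$ by $\E e^{i\xi\cdot X_t}=e^{-tp(\xi)}$. Let $T_q$ be an independent exponential time of rate $q$, and let
\[
\mu_q(B):=\int_0^\infty P(X_t\in B)\,e^{-qt}\frac{dt}t,\qquad V_{\n,q}(\delta):=e^{-\mu_q(y_\n\le-\delta)}.
\]
The measure $\mu_q$ is finite outside each neighborhood of $0$. Finiteness of $\mu_q(B)$ does not depend on $q>0$, and it implies $\mu_q(B)\to0$ as $q\to\infty$. Note that $V_{\n,q}\ge V_{\n,1}=V_\n$ for $q\ge1$. We shall assume:
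\begin{itemize}
\item[R)] $\mu_1(y_\n>0)=\infty$.
\end{itemize}
By Rogozin's criterion \cite[Section 47]{Sato}, this says that $X$ enters $\{y_\n>0\}$ immediately. It holds if $X\cdot\n$ has unbounded variation, or if it is symmetric with an unbounded symbol. Under R) the process $X\cdot\n$ is not compound Poisson, so $P(X_t\cdot\n=0)=0$ for a.e.\ $t$, see \cite[Proposition I.15]{Ber}.

A \emph{profile} is a convex function $\phi:[0,\infty)\to[0,\infty)$, vanishing only at $0$, such that $\omega(r):=\phi(r)/r$ tends to $0$ at $0$ and to $\infty$ at $\infty$. It defines the bounded, open, convex paraboloid
\[
K_\phi(\n):=\{y:\,y_\n>\phi(|y|)\}.
\]
Convexity is not a real restriction: for any nondecreasing $\omega$, the convex function $\int_0^{2r}\omega$ lies between $r\omega(r)$ and $2r\omega(2r)$.

We say that $D$ has the \emph{interior $\phi$-property} if for each $x\in D$ with $\delta_D(x)$ small enough there is a unit vector $\n(x)$ such that
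\[
x-\delta_D(x)\n(x)+K_\phi(\n(x))\subset D.
\]
A bounded $C^{1,\omega}$ domain has this property with a profile satisfying $\phi(r)\le Cr\omega(Cr)$ near $0$.

\subsection{Killed random walks}\label{rw}
Let $(S_k)$ be a random walk in $\R^d$ with $S_0=0$. Let $\zeta$ be independent of it, with $P(\zeta\ge k)=s^k$, $0<s<1$. Put
\[
\mu:=\sum_{k\ge1}\frac{s^k}k\,P(S_k\in\cdot).
\]
Observing $X$ at those points of an independent Poisson process of rate $\varrho$ that precede $T_q$ gives such a killed walk. Summing the Gamma densities, we find that in this case
\begin{equation}\label{sample}
\mu=\int_0^\infty P(X_t\in\cdot)\,(1-e^{-\varrho t})e^{-qt}\frac{dt}t\ \uparrow\ \mu_q\quad\text{as }\varrho\to\infty.
\end{equation}
We take the Poisson processes to be increasing in $\varrho$.

In the rest of this subsection we assume that $Y_k:=S_k\cdot\n\ne0$ a.s.\ for $k\ge1$. This holds for the sampled walk under R). Let $F^\pm$ be the defective law of $S_k$ at the first $k\le\zeta$ with $\pm Y_k>0$. Let $\pi_\pm<1$ be its mass, and let $U:=\sum_{k\ge0}(F^-)^{*k}$. Call $k\le\zeta$ a \emph{future minimum} if $Y_j>Y_k$ for all $j\in(k,\zeta]$. The first future minimum is the time $\theta$ at which $Y$ is smallest, and the last one is $\zeta$. We use two classical facts.
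\begin{itemize}
\item[F1)] $\sum_{k\ge1}(F^\pm)^{*k}/k$ is the restriction of $\mu$ to $\{\pm y_\n>0\}$. In particular $1-\pi_\pm=e^{-\mu(\pm y_\n>0)}$.
\item[F2)] The positions at the future minima are $S_\theta+Z_j$, $0\le j\le L$, where $S_\theta$, $L$ and $(Z_j)$ are independent. Here $S_\theta$ has the law $(1-\pi_-)U$, $P(L\ge k)=\pi_+^k$, and $(Z_j)$ is a random walk with the step law $F^+/\pi_+$.
\end{itemize}
They follow from cyclic permutation and from reversal of the steps, respectively, see \cite[Chapter XII]{Fel}. These arguments apply unchanged in $\R^d$, since permuting the steps does not alter their sum. By F1), $Z_L$ is compound Poisson with the L\'evy measure $\mu|_{\{y_\n>0\}}$.

For $t>0$ let $\sigma_t$ be the number of descending ladder points, the origin included, that lie in $\{y_\n>-t\}$. Put $v(t):=\E\sigma_t=U(y_\n>-t)$. This function is nondecreasing, left-continuous and subadditive, and $v(0+)=1$. By F1) and Jensen's inequality,
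\[
\mu(-t<y_\n<0)=\E\sum_{1\le k<\sigma_t}\frac1k\le1+\log v(t).
\]
Consequently
\begin{equation}\label{half}
P(Y_\theta>-t)=(1-\pi_-)v(t)\ge e^{-1}e^{-\mu(y_\n\le-t)}.
\end{equation}

\section{The main results -- Hopf's lemma}\label{s3}

For a Borel set $E\subset D$ define
\[
\Psi_E(x):=\E_x\int_0^{\tau_D}e_{c+1_E}(t)\,1_E(X_t)\,dt .
\]
This is the probabilistic solution of $(-A+c+1_E)\Psi=1_E$ in $D$ with zero exterior data.

\begin{theorem}[The optimal bottom function]\label{thmA}
\ \begin{enumerate}
\item[1)] Assume IR$_m$). There exist a set $E$ with $m(E)>0$ and a finite measure $\nu$ with $m\ll\nu$, such that $\Psi_E\succ0$ and
\[
w_u(x)\ge\Psi_E(x)\int_Dw_u\,d\nu,\quad x\in D,\ u\in\mathcal U_c^+.
\]
If \eqref{hopf} holds with some $\psi$ for all $u\in\mathcal U_c^+$ with $\int_Dw_u\,dm>0$, then $\psi\preceq\Psi_E$.
\item[2)] Assume only that $R^D_11_B\succ0$ for every ball $B\subset D$, and let $E\subset D$ be a closed ball. Then $\Psi_E\succ0$. If $u\in\mathcal U^+_c$ is upper semicontinuous in $D$ and $w_u\not\equiv0$ there, then \eqref{hopf} holds with $\psi=\Psi_E$ and $a=\min_Ew_u>0$.
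\end{enumerate}
\end{theorem}

Remark \ref{contains} shows that part 1) contains \cite[Theorem 3.2]{KK}.

At a boundary point we use the following form of the usual requirement that the maximum is not attained inside:
\begin{itemize}
\item[P)] $w_u$ is bounded away from $0$ on compact subsets of $D$.
\end{itemize}
It holds if $u$ is upper semicontinuous and $u<\bar u_{D_S}$ in $D$. For constant coefficients it also holds under the hypotheses of \cite[Theorem 3.2]{KK}, by Lemma \ref{P} below.

\begin{theorem}[The Hopf lemma with the half-space rate]\label{thmB}
Suppose that $A$ has constant coefficients, $\n$ satisfies R) and $\phi$ is a profile. Let $V_\n$ and $I_\lambda$ be given by \eqref{V} and \eqref{I}.
\begin{enumerate}
\item[1)] Let $z+K_\phi(\n)\subset D$ and assume that
\begin{equation}\label{test}
\limsup_{\delta\to0}I_{1440}(\delta)<\infty\qquad\text{or}\qquad\mu_1\big(|y_\n|<\phi(720|y|)\big)<\infty.
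\end{equation}
Then every $u\in\mathcal U^+_c$ with the property P) satisfies
\begin{equation}\label{point}
\liminf_{\delta\to0}\frac{w_u(z+\delta\n)}{V_\n(\delta)}>0.
\end{equation}
\item[2)] Let $D=K_\phi(\n)$, $z=0$ and $u(x):=-1_D(x)\E_x\tau_D$. Then $u\in\mathcal U_c^+$ for every $c$, P) holds, and
\[
w_u(\delta\n)\preceq V_\n(\delta)\,e^{-I_1(\delta)}.
\]
In particular, \eqref{point} fails if $\limsup_{\delta\to0}I_1(\delta)=\infty$.
\item[3)] Let $D$ be bounded and have the interior $\phi$-property. Assume R) for all $\n$, and
\begin{equation}\label{unif}
\lim_{q\to\infty}\ \sup_{|\n|=1}\ \mu_q\big(|y_\n|<\phi(720|y|)\big)=0.
\end{equation}
Then for every $u\in\mathcal U_c^+$ with the property P) there is $a>0$ such that $w_u(x)\ge aV_{\n(x)}(\delta_D(x))$ for all $x\in D$ close to $\partial D$.
\end{enumerate}
\end{theorem}

Thus \eqref{point} holds in all the paraboloids $K_{\phi(\lambda\,\cdot)}(\n)$, $\lambda>0$, \emph{if and only if} $\limsup_{\delta\to0}I_\lambda(\delta)<\infty$ for all $\lambda>0$. By Fatou's lemma,
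\begin{equation}\label{fatou}
\mu_1\big(0<y_\n<\phi(\lambda|y|)\big)\le\liminf_{\delta\to0}I_\lambda(\delta).
\end{equation}
Hence for symmetric $A$ the criterion takes the form
\[
\int_0^1P\big(|X_t\cdot\n|<\phi(\lambda|X_t|)\big)\frac{dt}t<\infty,\quad\lambda>0 .
\]

\begin{remark}\label{heat}
The condition $\limsup_{\delta\to0} I_1(\delta)<\infty$ does not imply \eqref{point}. Take $A=\frac12\partial_1^2+\partial_2$ in $\R^2$ and $\n=(0,1)$. Then $X_t=(B_t,t)$ with a Brownian motion $B$, and $V_\n\equiv1$. Let $\phi=g^{-1}$ near $0$, where
\[
g(t)^2=2t\big(\log\log(1/t)+\log\log\log(1/t)\big).
\]
Since $g(t)^2-t^2$ increases near $0$, for small $\delta$ we have
\[
I_1(\delta)\le C+\int_0^{t_0}P\big(B_t^2>g(t)^2-t^2\big)\frac{dt}t
\le C+C\int_0^{t_0}\frac{dt}{t\log(1/t)\,(\log\log(1/t))^{3/2}}<\infty.
\]
On the other hand, $\int_{0+}t^{-3/2}g(t)e^{-g(t)^2/2t}dt=\infty$. By Kolmogorov's test \cite[Section 1.8]{IM}, almost surely $|B_t|>g(t)$ for arbitrarily small $t$. Therefore $\E_{\delta\n}\tau_{K_\phi(\n)}\to0$, and \eqref{point} fails.
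\end{remark}

\begin{remark}
Hypothesis R) cannot simply be dropped. For $A=-\n\cdot\nabla$ we have $V_\n(\delta)\sim\delta$ and $I_\lambda(\delta)=0$ for small $\delta$, yet $-y_\n^2$ is a subsolution in $K_\phi(\n)$. We do not treat directions in which R) fails.
\end{remark}

\subsection{Proof of Theorem \ref{thmA}}
Kill $X$ at the rate $c$ and upon leaving $D$, and let $\zeta_c$ be the resulting lifetime. With $O_t:=\int_0^t1_E(X_r)dr$ we have
\begin{equation}\label{psi}
\Psi_E(x)=\E_x\big[1-e^{-O_{\zeta_c}}\big].
\end{equation}
By the Markov property, $\Psi_E$ satisfies \eqref{super}. It is positive exactly where $R^D_11_E$ is.

Put $G:=R_1^{c,D}$. The killed process, observed at the points of an independent unit rate Poisson process, is a Markov chain with the kernel $G$. By \eqref{psi}, $\Psi_E(x)$ is the probability that this chain visits $E$ at some step $k\ge1$. Since $Gw_u\le w_u$, optional stopping gives
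\begin{equation}\label{balay}
w_u\ge\Psi_E\,\inf_Ew_u\quad\text{in }D.
\end{equation}
Moreover,
\[
G^j=\int_0^\infty\frac{t^{j-1}}{(j-1)!}\,e^{-t}P^{c,D}_t\,dt,
\]
so for $f\ge0$ we have $G^jf(x)>0$ if and only if $R^D_1f(x)>0$.

In part 2) the function $w_u$ is lower semicontinuous and positive on a ball. Hence $w_u\ge Gw_u\succ0$ and $\min_Ew_u>0$, and \eqref{balay} applies.

In part 1) the kernel $G$ is irreducible. By \cite[Theorem 2.1]{Num} there are $j_0\ge1$, a measure $\nu_*\neq0$, and a function $g_*\ge0$ with a positive integral against a maximal irreducibility measure, such that $G^{j_0}f\ge g_*\int f\,d\nu_*$ for $f\ge0$. Then $g:=Gg_*\succ0$, and $\nu_1:=\nu_*G$ dominates $m$ by IR$_m$). With $j=j_0+2$ we get
\begin{equation}\label{small}
G^jf\ge g\int_Df\,d\nu_1,\quad f\ge0.
\end{equation}
Choose $\eps>0$ so that $E:=\{g\ge\eps\}$ has $m(E)>0$. Then $\Psi_E\succ0$. Since $w_u\ge G^jw_u$, we have $\inf_Ew_u\ge\eps\int w_u\,d\nu_1$, and \eqref{balay} gives the estimate with $\nu:=\eps\nu_1$. The last assertion follows by applying \eqref{hopf} to $u=-\Psi_E1_D$. \qed

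\begin{remark}\label{contains}
Assume \eqref{minor} with $\psi\succ0$, and let $\tau_D<\infty$ a.s. Then IR$_m$) holds with $m=\nu_0$, and $\Psi_E<1$. From
\[
1-e^{-O_{\zeta_c}}=\int_0^{\zeta_c}1_E(X_t)e^{-(O_{\zeta_c}-O_t)}dt
\]
we obtain
\[
\Psi_E=R_0^{c,D}\big(1_E(1-\Psi_E)\big)\ge\psi\int_E(1-\Psi_E)\,d\nu_0,
\]
so $\psi\preceq\Psi_E$. In both cases of \cite[Theorem 3.2]{KK} one has $\int w_u\,d\nu_0>0$. That theorem therefore follows from part 1).
\end{remark}

\begin{lemma}\label{P}
If $A$ has constant coefficients and IR$_m$) holds, then every $u\in\mathcal U^+_c$ with $\int_Dw_u\,dm>0$ has the property P).
\end{lemma}

\begin{proof}
Inequality \eqref{super} persists when $c$ is replaced by $\bar c$, so we use \eqref{small} with $c\equiv\bar c$. If $B$ is Lebesgue null, then $\int_DG^j1_B\,dx=0$ by Fubini's theorem. Hence $\nu_1$ is absolutely continuous.

Fix $x\in D$ and let $G_\eps$ be the analogue of $G$ for the set $\{\delta_D>\eps\}$. By quasi-left continuity, $G_\eps^j(x,\cdot)\uparrow G^j(x,\cdot)$ as $\eps\downarrow0$. In view of \eqref{small}, for some $\eps$ the density $f$ of the absolutely continuous part of $G^j_\eps(x,\cdot)$ satisfies $\int fw_u\,dy>0$. By translation invariance,
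\[
w_u(x+z)\ge G^jw_u(x+z)\ge\int f(y)w_u(y+z)\,dy,\quad|z|<\eps.
\]
The right-hand side is continuous in $z$ and positive at $z=0$.
\end{proof}

\section{Two inequalities for random walks}\label{s4}

We keep the notation $S$, $\zeta$, $\mu$ of Section \ref{rw}. No assumption is made on the law of the steps. For half-spaces the first inequality is an equality, due to Sparre Andersen.

\begin{theorem}\label{SA}
For every Borel set $B\subset\R^d$,
\[
P(S_1,\dots,S_\zeta\in B)\le e^{-\mu(B^c)}.
\]
Consequently, for every L\'evy process, every open set $D$ and $x\in D$,
\begin{equation}\label{SAc}
P_x(\tau_D>T_q)\le\exp\Big\{-\int_0^\infty P_x(X_t\notin D)\,e^{-qt}\frac{dt}t\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix vectors $y_1,y_2,\dots$. For a finite non-empty set of indices $J$ let $\chi(J):=1_B(\sum_{i\in J}y_i)$. Let $f(J)$ be the proportion of the orderings of $J$ in which all non-empty initial segments have $\chi=1$, and let $f(\emptyset):=1$. Then
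\[
f(J)=\chi(J)\bar f(J),\qquad\text{where}\quad\bar f(J):=\frac1{|J|}\sum_{i\in J}f(J\setminus\{i\}).
\]
Let $J_j$ denote a uniformly chosen $j$-element subset of $J$. We claim that, for $k=|J|$,
\begin{equation}\label{comb}
kf(J)\le\sum_{j=0}^{k-1}\E\big[f(J_j)\chi(J\setminus J_j)\big].
\end{equation}
This is clear if $k=1$ or $\chi(J)=0$. Let $k\ge2$ and $\chi(J)=1$, so that $f(J)=\bar f(J)$. Apply the induction hypothesis to $J\setminus\{i\}$ and average over $i\in J$. Adding $i$ to a uniform $(j-1)$-element subset of $J\setminus\{i\}$ produces a uniform $j$-element subset of $J$, in which $i$ is a uniform element. Hence, using $\bar f\ge f$,
\begin{align*}
(k-1)f(J)&\le\sum_{j=1}^{k-1}\E\big[\bar f(J_j)\chi(J\setminus J_j)\big]\\
&\le\sum_{j=1}^{k-1}\E\big[f(J_j)\chi(J\setminus J_j)\big]+\sum_{j=1}^{k-1}\E\big[\bar f(J_j)-f(J_j)\big].
\end{align*}
Since $\E\bar f(J_j)=\E f(J_{j-1})$, the last sum telescopes to $1-\bar f(J)=1-f(J)$. The term $j=0$ in \eqref{comb} equals $1$, so the claim follows.

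Now let $y_i$ be the steps of the walk and take expectations in \eqref{comb}. With $a_k:=P(S_1,\dots,S_k\in B)$ and $a_0:=1$, we get
\[
ka_k\le\sum_{j=0}^{k-1}a_j\,P(S_{k-j}\in B).
\]
Thus $a(s):=\sum_{k\ge0}a_ks^k$ satisfies $sa'(s)\le a(s)\sum_{k\ge1}s^kP(S_k\in B)$. Integration gives $\log a(s)\le\mu(B)$. Finally,
\[
P(S_1,\dots,S_\zeta\in B)=(1-s)a(s)\le e^{-\mu(\R^d)+\mu(B)}.
\]
Estimate \eqref{SAc} follows by taking $B=D-x$ and using \eqref{sample}.
\end{proof}

\begin{lemma}\label{max}
If $K\subset\R^d$ is a closed convex set containing $0$, then
\[
P(S_j\notin2K\text{ for some }j\le\zeta)\le2\mu(K^c).
\]
\end{lemma}

\begin{proof}
For $1\le l\le j$ put
\[
\mathcal E_j:=\sigma(S_j,S_{j+1},\dots),\qquad b_{l,j}:=P(S_l\notin K\mid\mathcal E_j),\qquad W_j:=\sum_{l=1}^j\frac{b_{l,j}}l.
\]
By exchangeability, $P(S_j-S_l\notin K\mid\mathcal E_j)=b_{j-l,j}$ for $l<j$. As $K\subset K+K=2K$, on the event $\{S_j\notin2K\}$ we have $b_{j,j}=1$ and $b_{l,j}+b_{j-l,j}\ge1$ for $l<j$. On this event, therefore, $W_j\ge j^{-1}\sum_lb_{l,j}\ge1/2$.

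Since $\E[W_{j-1}\mid\mathcal E_j]\le W_j$, the sequence $W_k,W_{k-1},\dots,W_1$ is a non-negative supermartingale. Hence
\[
P(S_j\notin2K\text{ for some }j\le k)\le2\E W_k=2\sum_{l=1}^k\frac{P(S_l\notin K)}l .
\]
It remains to average over $k=\zeta$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s5}

Write $K=K_\phi(\n)$. For $\rho>0$ put
\[
K^\rho:=\{y:\,\phi(2|y|)\le y_\n,\ y_\n\ge\rho\}.
\]
This is a compact subset of $K$, and its distance from $K^c$ does not depend on $\n$. The proof rests on the following estimate, which is shown in Section \ref{s53}.

\begin{proposition}\label{key}
Assume R). Let $q,\rho,\delta>0$ satisfy $\phi(8\delta)\le2\delta$ and $\mu_q(y_\n>\rho)>2$. Put
\[
\eps:=\mu_q\big(0<y_\n<\phi(720|y|)\big),\qquad\kappa:=\mu_q\big(-\delta<y_\n<0,\ \phi(720|y|)>\delta\big).
\]
If $\eps\le1/48$, then, with an absolute constant $C$,
\[
P_{2\delta\n}\big(\tau_K>T_q,\ X_{T_q}\in K^\rho\big)\ge C^{-1}e^{-C\kappa}\,V_{\n,q}(2\delta).
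\]
\end{proposition}

\subsection{Conclusion of the proof, given Proposition \ref{key}}
Let $q\ge\bar c+1$ and $z+K\subset D$. Under the hypotheses of the proposition, \eqref{super2} gives the quantitative bound
\begin{equation}\label{quant}
w_u(z+2\delta\n)\ge(Cq)^{-1}e^{-C\kappa}\,V_\n(2\delta)\inf_{z+K^\rho}w_u .
\end{equation}

\emph{Part 1).} Either condition in \eqref{test} implies $\eps<\infty$; for the first one use \eqref{fatou}. So we can fix $q$ with $\eps\le1/48$, and then, by R), a suitable $\rho$. It remains to bound $\kappa$ as $\delta\to0$.

Under the second condition this is immediate. Under the first, let $\delta$ be so small that $\phi(1440\delta)\le\delta$. Any $y$ in the set defining $\kappa$ then has $|y|>2\delta$. Hence $|y+\delta\n|\ge|y|/2$ and
\[
0<y_\n+\delta<\delta<\phi(1440|y+\delta\n|).
\]
Thus $\kappa\le I_{1440}(\delta)$. Now \eqref{quant} and P) yield \eqref{point}.

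\emph{Part 2).} The function $R_0^D1(x)=\E_x\tau_D$ is bounded, because $D$ is bounded and $X$ is not constant. It satisfies \eqref{super}. It has the property P), since $\E_x\tau_D\ge\E_0\tau_{B(0,\delta_D(x))}$. By the resolvent identity,
\[
\E_x\tau_D\le(1+\|R^D_01\|_\infty)\,P_x(\tau_D>T_1).
\]
Apply \eqref{SAc}, noting that $D^c$ contains the disjoint sets $\{y_\n\le0\}$ and $\{0<y_\n<\phi(|y|)\}$.

\emph{Part 3).} By \eqref{unif} there is $q\ge\bar c+1$ such that $\eps,\kappa\le1/48$ for all $\n$ and $\delta$. The sets $\{\n:\,\mu_q(y_\n>\rho)>2\}$ are open by Fatou's lemma, and they increase to the whole sphere as $\rho\downarrow0$. So one $\rho$ serves for all $\n$. All the sets $z+K^\rho$ that occur lie in one compact subset of $D$, and \eqref{quant} applies. \qed

\subsection{A lemma on the ladder measure}
The next lemma shows that a walk which has moved far from the origin has a fair chance of still being far at its next future minimum.

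\begin{lemma}\label{spread}
In the setting of Section \ref{rw}, for all $z\in\R^d$ and $t>0$,
\[
U\big(y:\ y_\n>-t,\ |z+y|\ge|z|/3\big)\ge v(t)/6 .
\]
\end{lemma}

\begin{proof}
Let $B^*$ be the set on the left. Put $B:=\{y:\,y_\n>-t/2,\ |z+y|<|z|/3\}$ and $\gamma:=U(B)/v(t/2)$. Clearly $U(B^*)\ge(1-\gamma)v(t/2)$.

Let $\gamma'$ be the probability that some descending ladder point lies in $B$. The Markov property at the first such point gives
\[
U(B)\le\gamma'v(t/2),\qquad U(B+B)\ge\gamma'U(B).
\]
Hence $U(B+B)\ge\gamma^2v(t/2)$. For $y,y'\in B$ we have
\[
|z+y+y'|\ge|z|-|z+y|-|z+y'|>|z|/3,
\]
so $B+B\subset B^*$. Finally, $\max\{1-\gamma,\gamma^2\}\ge1/3$ and $v(t/2)\ge v(t)/2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{s53}
Put $\tilde\phi:=\phi(4\,\cdot)$ and $\Omega:=\{y:\,\tilde\phi(|y|)\le y_\n+\delta\}$. If $y\in\Omega$, then $y^*:=y+2\delta\n$ satisfies $y^*_\n\ge\delta$ and
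\[
\phi(2|y^*|)\le\tfrac12\phi(8\delta)+\tfrac12\tilde\phi(|y|)\le y^*_\n.
\]
So $y^*\in K$, and $y^*\in K^\rho$ if in addition $y_\n\ge\rho-\delta$.

Consider the sampled walk of \eqref{sample}, with $\varrho$ so large that $\mu(y_\n>\rho)\ge2$. Let $\beta$ be the first $k$ with $S_k\notin\Omega$. It suffices to prove that
\begin{equation}\label{disc}
P(\beta>\zeta,\ Y_\zeta>\rho-\delta)\ge C^{-1}e^{-C\kappa}V_{\n,q}(2\delta).
\end{equation}
Indeed, $\Omega$ is closed, and $X$ is right-continuous and a.s.\ continuous at $T_q$, so the proposition follows on letting $\varrho\to\infty$.

We shall condition on $\mathcal G:=\{Y_\theta>-\eta\}$ for a suitable $\eta\in(0,\delta/2]$. Define $r$ by $\tilde\phi(r)=\delta$. Then $\kappa=\mu_q(-\delta<y_\n<0,\ |y|>r/180)$.

\subsubsection*{Step 1: the position of the minimum}
We find $\eta$ such that
\begin{equation}\label{eta}
P\big(|S_\theta|>r/6\mid\mathcal G\big)\le\tfrac1{24},\qquad v(\eta)\ge\tfrac1{96}\,e^{-432(\kappa+2)}v(\delta).
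\end{equation}
Let $(\hat Z_k)$ be the random walk whose step law is $F^-$ plus an atom of mass $1-\pi_-$ at $-\delta\n$. As long as it stays in $\{y_\n>-\delta\}$, it is the descending ladder walk. So for $t\le\delta$ we can regard $\sigma_t$ as its exit time from $\{y_\n>-t\}$.

Let $\xi_i:=\delta\wedge(\hat Z_{i-1}-\hat Z_i)\cdot\n$. Wald's identity gives $v(\delta)\E\xi_1\le2\delta$. By Markov's inequality,
\[
P(\sigma_\delta\le k)\le P(\xi_1+\dots+\xi_k\ge\delta)\le2k/v(\delta).
\]
The inequality of Montgomery-Smith (\cite{MS}, see also \cite[Theorem 1.1.5]{dlPG}) states that sums of i.i.d.\ random vectors satisfy
\[
P\Big(\max_{j\le k}|\hat Z_j|>t\Big)\le9P\big(|\hat Z_k|>t/30\big).
\]
Put $\gamma_l:=P(\max_{j\le l}|\hat Z_j|>r/6)$. For $1\le l\le k$ we obtain
\[
\gamma_l\le9P\big(\hat Z_k\cdot\n>-\delta,\ |\hat Z_k|>r/180\big)+18k/v(\delta).
\]
Divide by $k$ and sum over $l\le k\le v(\delta)$. By F1) and $\mu\le\mu_q$,
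\[
\gamma_l\log\big(v(\delta)/l\big)\le9(\kappa+2).
\]
Hence $\gamma_l\le1/48$ for $l:=\lfloor e^{-432(\kappa+2)}v(\delta)\rfloor$. This is also true if $l=0$, since $\gamma_0=0$.

Let $\eta$ be the largest number in $(0,\delta/2]$ with $v(\eta)\le1+(l+1)/48$. It exists because $v$ is left-continuous and $v(0+)=1$. Either $\eta=\delta/2$, or $2v(\eta)\ge v(2\eta)>(l+1)/48$. In both cases the second inequality in \eqref{eta} holds. By F2) and the Markov property of $\hat Z$,
\begin{align*}
P\big(|S_\theta|>r/6\mid\mathcal G\big)&=\frac{U(y_\n>-\eta,\ |y|>r/6)}{v(\eta)}
\le P\Big(\max_{k<\sigma_\eta}|\hat Z_k|>r/6\Big)\\
&\le\gamma_l+P(\sigma_\eta-1\ge l+1)\le\frac1{48}+\frac{v(\eta)-1}{l+1}\le\frac1{24}.
\end{align*}

\subsubsection*{Step 2: reduction to the future minima}
Condition on the walk up to time $\beta$, on the event that $\beta\le\zeta$ and $\min_{k\le\beta}Y_k>-\eta$. Put $z:=S_\beta$. Let $z+y$ be the position at which $Y$ is smallest on $[\beta,\zeta]$. Then $y$ has the law $(1-\pi_-)U$, and $\mathcal G$ occurs if and only if $y_\n>-(z_\n+\eta)$. By Lemma \ref{spread}, given also $\mathcal G$, the event $|z+y|\ge|z|/3$ has probability at least $1/6$.

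The point $z+y$ is attained at a future minimum, so it equals $S_\theta+Z_j$ for some $j\le L$. On the event just described, convexity, $z\notin\Omega$, $y_\n\le0$ and $Y_\theta>-\delta/2$ give
\[
\tfrac12\tilde\phi(6|S_\theta|)+\tfrac12\tilde\phi(6|Z_j|)\ge\tilde\phi(3|z+y|)\ge\tilde\phi(|z|)>z_\n+\delta>Z_j\cdot\n+\delta/2 .
\]
Thus $|S_\theta|>r/6$ or $\tilde\phi(6|Z_j|)>2Z_j\cdot\n$. The latter means that $Z_j\notin2K'$, where
\[
K':=\{x:\,\tilde\phi(12|x|)\le4x_\n\}.
\]
By F2), $(Z_j)$ and $L$ are independent of $\mathcal G$. We have shown that
\begin{equation}\label{red}
P(\beta\le\zeta\mid\mathcal G)\le6\,P\big(|S_\theta|>r/6\mid\mathcal G\big)+6\,P\big(Z_j\notin2K'\text{ for some }j\le L\big).
\end{equation}

\subsubsection*{Step 3: conclusion}
Apply Lemma \ref{max} to the walk $(Z_j)$ with the lifetime $L$. By F1), the last probability in \eqref{red} is at most
\[
2\mu\big(0<4y_\n<\tilde\phi(12|y|)\big)\le2\eps\le\tfrac1{24}.
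\]
Together with \eqref{eta}, this gives $P(\beta\le\zeta\mid\mathcal G)\le1/2$.

Next, $Y_\zeta=Y_\theta+Z_L\cdot\n$. Since $Z_L$ is compound Poisson with jumps in $\{y_\n>0\}$,
\[
P(Z_L\cdot\n\le\rho)\le e^{-\mu(y_\n>\rho)}\le e^{-2}<\tfrac14.
\]
So the left-hand side of \eqref{disc} is at least $P(\mathcal G)/4=(1-\pi_-)v(\eta)/4$. Now \eqref{disc} follows from \eqref{eta}, the inequality $v(\delta)\ge v(2\delta)/2$, and \eqref{half} with $t=2\delta$. \qed

\section{Applications}\label{s6}

In this section $A$ has constant coefficients. Let $H:=\{y_\n>0\}$ and assume R). From \eqref{SAc} and \eqref{half} we get
\[
P_{\delta\n}(\tau_H>T_q)\le V_{\n,q}(\delta)\le e\,P_{2\delta\n}(\tau_H>T_q).
\]
So $V_\n$ is indeed the rate of decay in the half-space.

Suppose that $A$ is symmetric, and put $p^*_\n(t):=\sup_{|s|\le t}p(s\n)$. By \cite[Proposition 2.6]{BGR}, $P_{\delta\n}(\tau_H\ge t)\sim1\wedge(tp^*_\n(1/\delta))^{-1/2}$ with absolute constants. Since $p^*_\n(2t)\le4p^*_\n(t)$, it follows that
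\begin{equation}\label{Vsym}
V_{\n,q}(\delta)\sim1\wedge\big(q/p^*_\n(1/\delta)\big)^{1/2},
\end{equation}
again with absolute constants.

We also need a tail bound. If $\xi$ is a standard Gaussian vector, then for any $A$
\begin{equation}\label{tail}
\E\Big[1\wedge\frac{|X_t|^2}{r^2}\Big]\le3\E\big[1-e^{-|X_t|^2/2r^2}\big]=3\E\big[1-e^{-tp(\xi/r)}\big]\le3t\,\E|p(\xi/r)|.
\end{equation}

\subsection{Isotropic operators}
Let $A$ be invariant under orthogonal transformations and have an unbounded symbol. Then R) holds for all $\n$. Define Pruitt's function
\[
h(r):=\frac{{\rm Tr}\,\mathbf Q}{r^2}+\int_{\R^d}\Big(1\wedge\frac{|y|^2}{r^2}\Big)N(dy).
\]
We have $h(r)\le h(r/\lambda)\le\lambda^2h(r)$ for $\lambda\ge1$, and $\E p(\xi/r)\le2h(r)$. By \cite[Proposition 2.4]{BGR}, $p^*_\n(1/r)\sim h(r)$ with constants depending only on $d$. The measure $\mu_q$ is isotropic, so
\begin{equation}\label{sphere}
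\mu_q\big(|y_\n|<\phi(\lambda|y|)\big)\le C(d)\int_{y\ne0}\big(1\wedge\lambda\omega(\lambda|y|)\big)\mu_q(dy).
\end{equation}
For $d\ge2$ the reverse inequality holds with another constant.

\begin{corollary}\label{iso}
Let $d\ge2$. Estimate \eqref{point} holds in $D=K_\phi(\n)$, for all $u\in\mathcal U_c^+$ with the property P), if and only if
\begin{equation}\label{isotest}
\int_0^1\log^+h(r)\,d\omega(r)<\infty.
\end{equation}
Under \eqref{isotest}, in any bounded $D$ with the interior $\phi$-property, each such $u$ satisfies $w_u\ge a\,h(\delta_D)^{-1/2}$ in $D$ for some $a>0$.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{sphere} is finite if and only if
\[
\int_0^1\mu_1(|y|>r/\lambda)\,d\omega(r)<\infty.
\]
By \eqref{tail}, $\mu_1(|y|\ge r)\le C+\log^+h(r)$. By \eqref{Vsym},
\[
\mu_1(|y|\ge r)\ge-\log V_\n(r)\ge\tfrac12\log^+h(r)-C.
\]
So, for each $\lambda\ge1$, the finiteness of $\mu_1(|y_\n|<\phi(\lambda|y|))$ is equivalent to \eqref{isotest}. This quantity does not depend on $\n$. The assertions follow from Theorem \ref{thmB}, \eqref{fatou} and \eqref{Vsym}.
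\end{proof}

Since $h(r)\le h(1)r^{-2}$ for $r\le1$, the Dini condition $\int_0^1\omega(r)dr/r<\infty$ suffices for every isotropic operator with an unbounded symbol. For operators of order zero much less is needed. For example, if $h(r)\sim\log(1/r)$ near $0$, then \eqref{isotest} reads $\int_{0+}\omega(r)\,dr/(r\log(1/r))<\infty$.

\begin{corollary}[The conjecture of \cite{BGR}]\label{ball}
Let $d\ge1$. There is $C=C(d)$ such that for every isotropic L\'evy process with an unbounded symbol,
\[
\E_x\tau_{B(0,r)}\ge\frac1{C\sqrt{h(r)h(r-|x|)}},\quad|x|<r.
\]
\end{corollary}

The matching upper bound is proved in \cite{BGR}.

\begin{proof}
If $r-|x|>r/8$, the claim follows from Pruitt's estimate $\E_0\tau_{B(0,r/8)}\succeq1/h(r/8)$, see \cite{Pru}. Otherwise let $2\delta:=r-|x|$ and $\phi(t):=t^2/(2r)$. Then $K_\phi(\n)=B(r\n,r)$ and $\phi(8\delta)\le2\delta$. By \eqref{sphere}, \eqref{tail} and the Cauchy--Schwarz inequality, the numbers in Proposition \ref{key} satisfy
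\[
\eps+\kappa\preceq\int_0^\infty\E\Big[1\wedge\frac{|X_t|}r\Big]e^{-qt}\frac{dt}t\preceq\int_0^\infty\sqrt{th(r)}\,e^{-qt}\frac{dt}t\preceq\sqrt{h(r)/q},
\]
with constants depending only on $d$. Take $q=C_1(d)h(r)$ so large that $\eps+\kappa\le1/48$, and take $\rho$ small. The proposition and \eqref{Vsym} give
\[
q\,\E_x\tau_{B(0,r)}\ge P_x(\tau_{B(0,r)}>T_q)\succeq V_{\n,q}(2\delta)\succeq\sqrt{h(r)/h(2\delta)}.\qedhere
\]
\end{proof}

\subsection{Operators of order $\alpha$}

\begin{corollary}\label{order}
Let $0<\alpha\le2$. Suppose that $|p(\xi)|\preceq|\xi|^\alpha\preceq{\rm Re}\,p(\xi)$ for large $|\xi|$ and that R) holds for all $\n$. If $\omega$ satisfies \eqref{theta}, then \eqref{unif} holds, so parts 1) and 3) of Theorem \ref{thmB} apply. For symmetric $A$ condition R) is automatic, and the resulting bottom function is $\delta_D^{\alpha/2}$.

Conversely, let $d\ge2$, $\alpha<2$, $A=-\sum_{i=1}^d(-\partial_i^2)^{\alpha/2}$ and $\n=(0,\dots,0,1)$. If \eqref{theta} fails, then so does \eqref{point} in $K_\phi(\n)$.
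\end{corollary}

\begin{proof}
Let $t,r\le1$. By \eqref{tail}, $P(|X_t|>r)\preceq tr^{-\alpha}$. By Fourier inversion, the density of $X_t\cdot\n$ is at most $Ct^{-1/\alpha}$, uniformly in $\n$. If $|X_t|>r$, then one of the independent increments $X_{t/2}$ and $X_t-X_{t/2}$ has norm greater than $r/2$. Using the density bound for the other one, we get
\[
P\big(|X_t|>r,\ |X_t\cdot\n|<\gamma r\big)\preceq(1\wedge tr^{-\alpha})(1\wedge\gamma rt^{-1/\alpha}).
\]
For $\gamma\le1$, the integral of the right-hand side against $dt/t$ is at most
\[
\int_0^\infty(1\wedge s)(1\wedge\gamma s^{-1/\alpha})\frac{ds}s\preceq\Theta_\alpha(\gamma).
\]
Let $r_j:=2^{-j}$. For large $j$ apply this on the shell $\{r_j<|X_t|\le2r_j\}$ with $\gamma=1440\,\omega(1440r_j)$. By \eqref{theta} the resulting series converges, and the remaining region contributes $O(t)$ to the probability. Thus $P(|X_t\cdot\n|<\phi(720|X_t|))$ has a majorant that does not depend on $\n$ and is integrable against $dt/t$ on $(0,1)$. Dominated convergence gives \eqref{unif}. In the symmetric case $V_\n(\delta)\sim\delta^{\alpha/2}$ for small $\delta$, uniformly in $\n$, by \eqref{Vsym}.

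For the converse, the coordinates $X^i$ are independent symmetric stable processes, and $P(r<X^1_t\le2r)\succeq tr^{-\alpha}$ for $t\le r^\alpha$. Summing over large $j$, we get
\begin{align*}
\mu_1\big(0<y_\n<\phi(|y|)\big)&\succeq\sum_j\int_0^{r_j^\alpha}P(r_j<X^1_t\le2r_j)\,P\big(0<X^d_t<\phi(r_j)\big)\frac{dt}t\\
&\succeq\sum_j\int_0^1\big(1\wedge\omega(r_j)s^{-1/\alpha}\big)ds\succeq\sum_j\Theta_\alpha(\omega(r_j))=\infty.
\end{align*}
It remains to use \eqref{fatou} and part 2) of Theorem \ref{thmB}.
\end{proof}

\end{document}
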